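\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\bf\Large Tur\'{a}n-goodness and degree-stability from a threshold linear in the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be an $r$-graph and let $F$ be an edge-critical graph of chromatic number $\ell+1$. Chen--Liu proved that, for $\ell\ge 300v(Q)^9$, the balanced complete $\ell$-partite $r$-graph has the most copies of $Q$ among large $r$-graphs avoiding the expansion of $F$, and that this problem is degree-stable. We show that $\ell\ge\min\{7\Delta,\,2v(Q)-1\}$ suffices, where $\Delta$ is the maximum degree of the shadow graph of $Q$. For graphs, the best previous conditions were $\ell\ge 168|Q|$, where $|Q|$ is the number of edges, and $\ell\ge Cv(Q)$ with an unspecified constant $C$. The constant $7$ cannot be lowered below $1/\ln 2$.

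The conjectured threshold $v(Q)+1$ of Lidick\'{y}--Murphy remains open in general. Our results establish it within a factor of two for all graphs, and exactly when $\Delta\le (v(Q)+1)/7$, when $Q$ is complete multipartite, or when the host is complete multipartite.
\end{abstract}

\section{Introduction}\label{SEC:intro}
An \textbf{$r$-graph} $\mathcal{H}$ is a family of $r$-subsets of a finite set $V(\mathcal{H})$. It has $v(\mathcal{H})$ vertices and $|\mathcal{H}|$ edges, and it is \textbf{non-empty} if $|\mathcal{H}|\ge 1$. Its \textbf{shadow} $\partial\mathcal{H}$ is the graph on $V(\mathcal{H})$ formed by the pairs that lie in an edge. We call $\mathcal{H}$ \textbf{$\ell$-partite} if $\partial\mathcal{H}$ is $\ell$-colorable, and write $T^r(n,\ell)$ for the complete $\ell$-partite $r$-graph on $n$ vertices whose parts differ in size by at most one.

For an $r$-graph $Q$, let $\inj(Q,\mathcal{H})$ count the injective homomorphisms from $Q$ to $\mathcal{H}$, which we call \textbf{copies} of $Q$. The \textbf{$Q$-degree} of a vertex is the number of copies containing it, and $\delta_Q(\mathcal{H})$ is the least $Q$-degree. The \textbf{expansion} $H_F^r$ of a graph $F$ arises by enlarging each edge of $F$ with its own $r-2$ new vertices. We write $\inj(n,Q,H_F^r)$ for the maximum of $\inj(Q,\mathcal{H})$ over $H_F^r$-free $r$-graphs on $n$ vertices. A graph is \textbf{edge-critical} if the deletion of some edge lowers its chromatic number.

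\subsection{Tur\'{a}n-goodness}
A graph $H$ is \textbf{$K_{\ell+1}$-Tur\'{a}n-good} if $\inj(n,H,K_{\ell+1})=\inj(H,T^2(n,\ell))$ for all large $n$. Gerbner--Palmer~\cite{GP22} conjectured that every graph has this property once $\ell$ is large. Morrison--Nir--Norin--Rz\k{a}\.{z}ewski--Wesolek~\cite{MNNRW23} proved this for $\ell\ge 300v(H)^9$, and Gerbner--Hama Karim~\cite{GK24} proved stability in the same range. Chen--Liu~\cite[Theorem~2.6]{CL24} used their vertex-extendability framework to extend both results to expansions and to obtain degree-stability, again for $\ell\ge 300v(Q)^9$.

For graphs, the threshold has since been lowered to $4v(H)^3+11v(H)^2$ by Yang~\cite{Yang26} and to $168|H|$ by Wang--Kang--Zhao~\cite{WKZ26}, in both cases with stability. Zhao--Kang--Wang~\cite{ZKW26} used the cluster expansion to prove Tur\'{a}n-goodness for $\ell\ge Cv(H)$, where $C$ is an unspecified absolute constant. A conjecture of Lidick\'{y}--Murphy~\cite{LM21}, as stated in~\cite{MNNRW23}, is that $\ell\ge v(H)+1$ suffices.

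Our main result improves all of these thresholds, in the full generality of the theorem of Chen--Liu. In particular, the threshold can be bounded in terms of the maximum degree $\Delta(\partial Q)$ alone.

\begin{theorem}\label{THM:main}
Let $r\ge 2$, let $Q$ be a non-empty $r$-graph, and let $F$ be an edge-critical graph with $\chi(F)=\ell+1$. Suppose that
\[
\ell\ge\min\left\{7\Delta(\partial Q),\ 2v(Q)-1\right\},
\]
or that $\partial Q$ is complete multipartite and $\ell\ge v(Q)$. Then there are $\varepsilon>0$ and $N_0$ such that, for all $n\ge N_0$,
\begin{enumerate}[label=(\roman*)]
\item\label{main1} every $H_F^r$-free $r$-graph $\mathcal{H}$ on $n$ vertices with $\delta_Q(\mathcal{H})\ge(1-\varepsilon)\frac{v(Q)}{n}\,\inj(n,Q,H_F^r)$ is $\ell$-partite;
\item\label{main2} $\inj(n,Q,H_F^r)=\inj(Q,T^r(n,\ell))$, and $T^r(n,\ell)$ is the only extremal $r$-graph.
\end{enumerate}
\end{theorem}

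\textbf{Remark.} By a result of Bollob\'{a}s--Nikiforov~\cite{BN04}, the star $K_{1,p}$ is not $K_{\ell+1}$-Tur\'{a}n-good when $p\ge\ell+\lceil\sqrt{2\ell}\rceil$. So the bound $2v(Q)-1$ is within a factor $2+o(1)$ of the truth, and the bound $v(Q)$ for complete multipartite shadows is asymptotically sharp.

\medskip
Cliques and stars suggest that $\ell\ge\Delta+1$ might be enough. The following result shows that it is not.

\begin{proposition}\label{PROP:lower}
Let $1\le c<1/\ln 2=1.442\ldots$, let $\Delta$ be sufficiently large, and let $\ell\coloneqq\lceil c\Delta\rceil$. Then some bipartite graph of maximum degree at most $\Delta$ is not $K_{\ell+1}$-Tur\'{a}n-good.
\end{proposition}

Theorem~\ref{THM:main} is proved in Section~\ref{SEC:main} and Proposition~\ref{PROP:lower} in Section~\ref{SEC:lower}.

\subsection{Weighted results}
A \textbf{weighted graph} is a finite simple graph $G$ with a probability measure $\mu$ on $V(G)$. Let $t(H,G)$ be the probability that a map $V(H)\to V(G)$ with independent $\mu$-distributed values is a homomorphism. For $x\in V(G)$ put
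\[
D(x)\coloneqq V(G)\setminus N_G(x),\qquad \rho(x)\coloneqq\mu(D(x)),\qquad \rho(G)\coloneqq\sum_x\mu(x)\rho(x).
\]
Note that $x\in D(x)$. The Motzkin--Straus theorem~\cite{MS65} states that $\rho(G)\ge 1/\ell$ when $G$ is $K_{\ell+1}$-free. Let $P(H,\ell)$ be the number of proper $\ell$-colorings of $H$, and define
\[
\tau_\ell(H)\coloneqq\frac{P(H,\ell)}{\ell^{v(H)}},\qquad X_H(p_1,\dots,p_\ell)\coloneqq\sum_{\sigma}\prod_{v\in V(H)}p_{\sigma(v)},
\]
where $\sigma$ runs over these colorings. For the graph without vertices, $t$, $P$, $\tau_\ell$ and $X_H$ all equal $1$.

\begin{definition}
A graph $H$ is \textbf{strongly $\ell$-good} if there is $\eta>0$ such that every $K_{\ell+1}$-free weighted graph $G$ satisfies
\begin{equation}\label{equ:good}
t(H,G)\le\tau_\ell(H)-\eta\left(\rho(G)-1/\ell\right).
\end{equation}
\end{definition}

In particular,~\eqref{equ:good} implies $t(H,G)\le\tau_\ell(H)$. The latter inequality is trivial when $H$ has no edges, a fact that we use without comment in inductions.

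\begin{theorem}\label{THM:weighted}
A non-empty graph $H$ is strongly $\ell$-good in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{wa} $\ell\ge 7\Delta(H)$;
\item\label{wb} $\ell\ge 2v(H)-1$;
\item\label{wc} $H$ is complete multipartite and $\ell\ge v(H)$.
\end{enumerate}
\end{theorem}

For complete multipartite hosts we obtain the whole conjectured range, for every $H$. The question of when the uniform vector maximizes $X_H$ was studied by Fadnavis~\cite{Fad11}.

\begin{theorem}\label{THM:partite}
Let $H$ be a graph and let $\ell\ge v(H)-1$ be a positive integer. Then $X_H(p)\le\tau_\ell(H)$ for every probability vector $p\in\mathbb{R}^\ell$. If $H$ is non-empty and $\ell\ge v(H)$, then there is $\eta>0$ such that every such $p$ satisfies
\begin{equation}\label{equ:partite}
X_H(p)\le\tau_\ell(H)-\eta\sum_{i}\left(p_i-1/\ell\right)^2.
\end{equation}
\end{theorem}

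These two theorems are proved in Sections~\ref{SEC:degree}--\ref{SEC:partite}.

\section{Proof of Theorem~\ref{THM:weighted}~\ref{wa}}\label{SEC:degree}
We show in turn that an optimal weighted graph has small non-neighborhoods, is complete multipartite, and is balanced. The first step compares rooted counts with $\tau_\ell(H-v)$ by induction, as in~\cite{WKZ26}. The second uses the symmetrization of Erd\H{o}s~\cite{Erd70}, together with the factor two that underlies F\"{u}redi's stability theorem~\cite{Fur15}. The third uses Kempe chains.

Let $(V,\mu)$ be a finite probability space and let $W\colon V^2\to[0,1]$ be symmetric. Put $t(H,W)\coloneqq\E\prod_{uv\in H}W(\sigma(u),\sigma(v))$, where $\sigma$ has independent $\mu$-distributed values. For $uv\in H$ and $y,z\in V$, define $t_{uv}(y,z)$ in the same way, but omit the factor of the edge $uv$ and fix $\sigma(u)=y$ and $\sigma(v)=z$.

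\begin{lemma}\label{LEM:pin}
Suppose that $\Delta(H)\le\Delta$ and $\sum_y\mu(y)(1-W(x,y))\le\frac{1}{4\Delta}$ for all $x\in V$. Then $t(H,W)\ge(3/4)^{v(H)}$, and for all $uv\in H$ and $y,z\in V$,
\[
e^{-2/3}\,t(H-u-v,W)\le t_{uv}(y,z)\le t(H-u-v,W).
\]
\end{lemma}
\begin{proof}
For any $x_1,\dots,x_k\in V$ we have $\sum_x\mu(x)\prod_iW(x,x_i)\ge 1-\frac{k}{4\Delta}$. Adding the vertices of $H$ one at a time gives the first assertion. The upper bound on $t_{uv}$ is trivial.

For the lower bound, insert one at a time the at most $2\Delta-2$ edges between $\{u,v\}$ and the other vertices. When inserting an edge with endpoint $w\notin\{u,v\}$, fix the images of all vertices other than $w$. The sum over $\sigma(w)$ is at least $1-\frac{\Delta-1}{4\Delta}$ before the insertion, and it drops by at most $\frac{1}{4\Delta}$. So it is multiplied by at least $\frac{3\Delta}{3\Delta+1}\ge e^{-1/(3\Delta)}$.
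\end{proof}

We will use twice that $e^{-2/3}>1/2$.

\begin{proof}[Proof of Theorem~\ref{THM:weighted}~\ref{wa}]
Fix $\Delta\ge 1$ and $\ell\ge 7\Delta$. We use induction on $h\coloneqq v(H)$ over non-empty graphs of maximum degree at most $\Delta$. Let $\eta>0$ be sufficiently small in terms of $H$ and $\ell$. Constants implicit in $O(\eta)$ depend only on $H$ and $\ell$.

Fix $n\ge\ell$, and let $G$ maximize $t(H,G)+\eta\rho(G)$ among $K_{\ell+1}$-free weighted graphs on at most $n$ vertices. We may assume that all weights are positive. Since $\eta$ does not depend on $n$, it suffices to show that $G$ is complete $\ell$-partite with all parts of weight $1/\ell$. Comparison with the uniformly weighted $K_\ell$ gives $Z\coloneqq t(H,G)\ge\tau_\ell(H)-\eta>0$.

\begin{claim}\label{CLM:rho}
Every $x\in V(G)$ satisfies $\rho(x)\le\frac{1}{4\Delta}$.
\end{claim}
\begin{proof}
Let $d_v$ be the degree of $v$ in $H$, let $d\coloneqq\sum_vd_v$, and let $\phi_v\coloneqq\ell/(\ell-d_v)\le 7/6$. Greedy coloring gives $\tau_\ell(H-S)\le\tau_\ell(H)\prod_{v\in S}\phi_v$. So, by induction,
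\begin{equation}\label{equ:ratio}
t(H-S,G)/Z\le\prod_{v\in S}\phi_v+O(\eta)\qquad\text{for }\emptyset\ne S\subseteq V(H).
\end{equation}
Choose a homomorphism $\sigma\colon H\to G$ with probability proportional to $\prod_v\mu(\sigma(v))$. Put
\[
\pi_v(x)\coloneqq\PP[\sigma(v)=x]/\mu(x),\qquad Y_v(x)\coloneqq|\{u\in N_H(v)\colon\sigma(u)\in D(x)\}|.
\]
The Lagrange condition at $x$ reads $Z\sum_v\pi_v(x)+2\eta\rho(x)=hZ+2\eta\rho(G)$. Hence
\begin{equation}\label{equ:lagrange}
\sum_v(\phi_v-\pi_v(x))=\sum_v(\phi_v-1)+O(\eta)\le\frac{d}{6\Delta}+O(\eta).
\end{equation}
The homomorphisms from $H-v$ that send no vertex of $N_H(v)$ to $D(x)$ have total weight $Z\pi_v(x)$. The others have total weight at least $Z\,\PP[Y_v(x)\ge 1]$. So~\eqref{equ:ratio} gives
\begin{equation}\label{equ:hit}
\phi_v-\pi_v(x)\ge\PP[Y_v(x)\ge 1]-O(\eta).
\end{equation}
In particular, the summands on the left of~\eqref{equ:lagrange} are at least $-O(\eta)$. Therefore, for every $y\in V(G)$,
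\begin{equation}\label{equ:marginal}
\sum_ud_u\pi_u(y)\ge\sum_u\big(d_u\phi_u-\Delta(\phi_u-1)\big)-O(\eta)
=\sum_ud_u\frac{\ell-\Delta}{\ell-d_u}-O(\eta)\ge\frac{6d}{7}-O(\eta).
\end{equation}
Summing~\eqref{equ:marginal} over $y\in D(x)$ with weights $\mu(y)$, and applying~\eqref{equ:ratio} to pairs, we obtain
\[
\sum_v\E Y_v(x)\ge\Big(\frac{6d}{7}-O(\eta)\Big)\rho(x),\qquad
\sum_v\E\binom{Y_v(x)}{2}\le\frac{\Delta d}{2}\Big(\frac{49}{36}+O(\eta)\Big)\rho(x)^2.
\]
Suppose that $\theta\coloneqq 1/(4\Delta\rho(x))<1$. For an integer $Y\ge 0$, the indicator of $Y\ge 1$ is at least $1-(1-\theta)^Y\ge\theta Y-\theta^2\binom{Y}{2}$. Now~\eqref{equ:lagrange} and~\eqref{equ:hit} yield
\[
\frac{d}{6\Delta}\ge\frac{d}{\Delta}\Big(\frac{3}{14}-\frac{49}{1152}\Big)-O(\eta).
\]
This is false for small $\eta$, since $\frac{3}{14}-\frac{49}{1152}>0.17$.
\end{proof}

\begin{claim}
The graph $G$ is complete multipartite.
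\end{claim}
\begin{proof}
Call $x$ \emph{settled} if $D(y)=D(x)$ for all $y\in D(x)$. We must show that every vertex is settled. If not, choose an unsettled $x$ with $\rho(x)$ minimal. No $y\in D(x)$ is settled, since otherwise $D(x)=D(y)$ and $x$ would be settled too. Thus $\rho(y)\ge\rho(x)$ for all $y\in D(x)$.

Give each ordered pair $(y,z)$ the weight $\mu(y)\mu(z)$. Let $M$ be the weight of the non-adjacent pairs in $D(x)\times N_G(x)$, and let $B$ be the weight of the adjacent pairs in $D(x)\times D(x)$. Then $M+B>0$, and
\[
\rho(x)^2\le\sum_{y\in D(x)}\mu(y)\rho(y)=\rho(x)^2-B+M.
\]
So $M\ge B$ and $M>0$.

Obtain $G^*$ from $G$ by making $D(x)$ independent and joining it completely to $N_G(x)$. Since $G[N_G(x)]$ is $K_\ell$-free, $G^*$ is $K_{\ell+1}$-free. All non-neighborhoods in $G^*$ still have weight at most $\frac{1}{4\Delta}$. Let $W_0$ and $W_1$ be the adjacency indicators of $G$ and $G^*$. Lemma~\ref{LEM:pin} applies to $W_s\coloneqq(1-s)W_0+sW_1$ for every $s\in[0,1]$. The function $W_1-W_0$ equals $1$ on pairs of total weight $2M$, equals $-1$ on pairs of total weight $B$, and vanishes elsewhere. Hence
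\[
\frac{\mathrm{d}}{\mathrm{d}s}t(H,W_s)\ge\sum_{uv\in H}t(H-u-v,W_s)\big(2e^{-2/3}M-B\big)\ge(3/4)^h\big(2e^{-2/3}-1\big)M.
\]
Since $\rho(G^*)\ge\rho(G)-2M$, this contradicts the choice of $G$ when $\eta$ is small.
\end{proof}

Let $p_1,\dots,p_\ell\in[0,\frac{1}{4\Delta}]$ be the weights of the parts of $G$, where empty parts are allowed. Then $p$ maximizes $X_H(p)+\eta\sum_ip_i^2$ over probability vectors. Suppose that $\xi\coloneqq p_1-p_2>0$.

For $v\in V(H)$, choose a proper coloring $\sigma$ of $H-v$ with probability proportional to $\prod_up_{\sigma(u)}$. Let $\gamma_{v,i}$ be the probability that color $i$ does not appear on $N_H(v)$. Then $\partial_iX_H(p)=\sum_vX_{H-v}(p)\gamma_{v,i}$.

\begin{claim}
Every $v\in V(H)$ satisfies $\gamma_{v,2}-\gamma_{v,1}\ge(e^{-2/3}-1/2)\,d_v\xi$.
\end{claim}
\begin{proof}
Split color $1$ into two shades, $1'$ of weight $p_2$ and $1''$ of weight $\xi$. Two adjacent vertices still may not both have color $1$. Let $\mathcal{A}$ be the event that $1'$ does not appear on $N_H(v)$. Consider the outcomes in which exactly one vertex $w\in N_H(v)$ has color $1$, and its shade is $1''$. Lemma~\ref{LEM:pin}, applied to $K_\ell$ with weights $p$, gives
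\begin{equation}\label{equ:shade}
\PP[\mathcal{A}]-\gamma_{v,1}\ge\sum_{w\in N_H(v)}\frac{\xi\,t_{vw}(1,1)}{X_{H-v}(p)}\ge e^{-2/3}d_v\xi,
\end{equation}
where we used $X_{H-v-w}(p)\ge X_{H-v}(p)$.

Given an outcome in $\mathcal{A}$, take the subgraph of $H-v$ induced by the vertices colored $1'$ or $2$, and interchange $1'$ and $2$ on each component that meets $N_H(v)$. This map is injective, preserves weights, and leaves no vertex of color $2$ in $N_H(v)$. The result is proper unless the original outcome has a path $w_1\cdots w_{2k}$ with $w_1\in N_H(v)$ that is colored $2,1',2,\dots,1',2,1''$.

Conditionally on all other vertices, a vertex receives a given color or shade of weight $s$ with probability at most $4s/3$, because its neighbors block weight at most $1/4$. There are at most $d_v\Delta^{2k-1}$ choices for the path. Hence
\[
\PP[\mathcal{A}]-\gamma_{v,2}\le\sum_{k\ge 1}d_v\Delta^{2k-1}\Big(\frac{1}{3\Delta}\Big)^{2k-1}\frac{4\xi}{3}=\frac{d_v\xi}{2}.
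\]
Together with~\eqref{equ:shade}, this proves the claim.
\end{proof}

It follows that $(\partial_2-\partial_1)X_H(p)\ge(3/4)^h(e^{-2/3}-1/2)\xi>2\eta\xi$. So moving a little weight from $p_1$ to $p_2$ increases $X_H(p)+\eta\sum_ip_i^2$, a contradiction. Thus all the $p_i$ are equal.
\end{proof}

\section{Proof of Theorem~\ref{THM:weighted}~\ref{wb}}\label{SEC:order}
Here we fix the image $x$ of a vertex of maximum degree and apply induction inside $N_G(x)$. The resulting bound depends only on two parameters of $x$. Let $a(x)$ be the largest weight of an independent set of $G$ containing $x$, and put
\[
b(x)\coloneqq\rho(x)-a(x),\qquad z(x)\coloneqq a(x)+b(x)/2.
\]
In this section the total weight of $G$ need not be $1$.

The first lemma is a weighted local form of Fajtlowicz's bound~\cite{Faj78}, applied to the complement of $G$. We claim no novelty for it. The random maximum clique argument is that of Molloy--Reed~\cite[Chapter~21]{MR02}. The unweighted local inequality appears as a conjecture in the work of Kelly--Postle~\cite{KP24}; we believe that it has recently been proved by Abiad--Kumar--Pragada through a Motzkin--Straus-type inequality.

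\begin{lemma}\label{LEM:Faj}
If $G$ is $K_{\ell+1}$-free and has positive weights $\mu$, then $\sum_x\mu(x)/z(x)\le\ell$.
\end{lemma}
\begin{proof}
Put $\langle f,g\rangle\coloneqq\sum_x\mu(x)f(x)g(x)$. The operator
\[
(Lf)(x)\coloneqq a(x)f(x)+\sum_{y\in D(x)}\mu(y)f(y)
\]
is self-adjoint. Let $f$ maximize $R(f)\coloneqq 4\langle 1,f\rangle-\langle f,Lf\rangle$ over nonnegative functions; a maximizer exists because $a(x)>0$. On the support $S$ of $f$ we have $Lf=2$, so $R(f)=2\langle 1,f\rangle$.

Among the cliques of maximum size in $G[S]$, choose $C$ with probability proportional to $\prod_{x\in C}\mu(x)$. Put $g(x)\coloneqq\PP[x\in C]/\mu(x)$, so that $(Lg)(x)=a(x)g(x)+\E|C\cap D(x)|$. Fix $x\in S$ and condition on $C\cap N_G(x)$. This determines $|C\cap D(x)|$, which is at least $1$ by maximality. If it equals $1$, then the possible remaining vertices of $C$ form an independent set containing $x$. In that case $x\in C$ with conditional probability at least $\mu(x)/a(x)$. Therefore $Lg\ge 2$ on $S$, and
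\[
R(f)=2\langle 1,f\rangle\le\langle Lg,f\rangle=\langle g,Lf\rangle=2|C|\le 2\ell.
\]
Finally, let $f_0\coloneqq 1/z$. By the AM--GM inequality,
$\langle f_0,Lf_0\rangle\le\sum_x\mu(x)(a(x)+\rho(x))f_0(x)^2=2\langle 1,f_0\rangle$.
Hence $2\langle 1,f_0\rangle\le R(f_0)\le 2\ell$.
\end{proof}

Let $H$ be non-empty, let $\ell\ge 2v(H)-1$, and let $v$ be a vertex of maximum degree $\Delta$. Put
\[
H'\coloneqq H-v,\quad A\coloneqq V(H')\setminus N_H(v),\quad m\coloneqq v(H'),\quad j\coloneqq|A|=m-\Delta,\quad q\coloneqq\ell-1\ge 2m.
\]
Define
\[
\Phi(y,a,b)\coloneqq\sum_{I,J}a^{|I|}\,b^{|J|}\,y^{m-|I|-|J|}\,P(H'-I-J,q),
\]
where $I$ and $J$ run over disjoint subsets of $A$ with $I$ independent. Thus $\Phi$ is the total weight of the colorings of $H'$ with $q$ \emph{ordinary} colors of weight $y$, a \emph{special} color of weight $a$, and a \emph{free} color of weight $b$. The last two colors are allowed only on $A$, and every color class other than the free one must be independent. Taking the special color to be the color of $v$, we see that $\Phi(1,1,0)=P(H,\ell)/\ell$.

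For $a>0$ and $b\ge 0$ with $a+b\le\ell$, write
\[
\rho\coloneqq a+b,\qquad z\coloneqq a+\frac b2,\qquad y\coloneqq\frac{\ell-\rho}{q},\qquad\Psi(a,b)\coloneqq\frac{\Phi(y,a,b)}{\Phi(1,1,0)}.
\]

\begin{lemma}\label{LEM:tangent}
There are constants $\kappa\ge c>0$, depending only on $H$ and $\ell$, such that for all such $a$ and $b$,
\begin{equation}\label{equ:tangent}
\Psi(a,b)\le 1-(\kappa-c)\left(1-1/z\right)-c(\rho-1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa\coloneqq-\partial_a\Psi(1,0)$, $\kappa'\coloneqq-\partial_b\Psi(1,0)$ and $c_0\coloneqq\ell^{-3}$.

\begin{claim}\label{CLM:move}
If $a\le 1$ and $y>0$, then $\partial_a\Psi-2\partial_b\Psi\ge c_0\Psi$. In particular, $2\kappa'\ge\kappa+c_0$.
\end{claim}
\begin{proof}
For $u\in V(H')$, let $\Phi_u$ be the total weight of the colorings of $H'-u$, and let $\E_u$ denote expectation over such a coloring, chosen proportionally to its weight. Let $k_u\le\Delta$ be the number of ordinary colors on $N_{H'}(u)$, and let $s_u$ be the indicator that the special color appears there. Then
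\begin{equation}\label{equ:Phi-u}
\Phi=\Phi_u\,\E_u\big[y(q-k_u)+\mathbf{1}_{u\in A}\,(a(1-s_u)+b)\big].
\end{equation}
We need the derivative of $\Phi(y,a,b)$ in the direction $(1/q,1,-2)$. By the product rule it equals
\[
\sum_{u\notin A}\Phi_u\,\E_u\Big[\frac{q-k_u}{q}\Big]-\sum_{u\in A}\Phi_u\,\E_u\Big[\frac{k_u}{q}+s_u\Big].
\]
By~\eqref{equ:Phi-u}, each of the $\Delta$ terms in the first sum equals $\Phi/(qy)$, and $\Phi_u\le\Phi/(y(q-\Delta))$. Conditionally on all other vertices, a vertex is special with probability at most
\[
\frac{a}{y(q-\Delta)+a+b}=\frac{a}{\ell-y\Delta}\le\frac{1}{q-\Delta},
\]
since $a\le 1$ and $y\le\ell/q$. So $\E_us_u\le\Delta/(q-\Delta)$. Using $q\ge 2m$, we conclude that the derivative is at least
\[
\frac{\Delta\Phi}{qy}\Big(1-\frac{(m-\Delta)(2q-\Delta)}{(q-\Delta)^2}\Big)=\frac{\Delta\Phi}{qy}\cdot\frac{q^2-2mq+m\Delta}{(q-\Delta)^2}\ge c_0\Phi.\qedhere
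\]
\end{proof}

\begin{claim}\label{CLM:mix}
We have $0<\kappa\le 1/2$. Moreover, if $y>0$, and $b=0$ or $a\ge 1$, then
\[
\Psi(a,b)\le 1-\frac{2\left(\kappa(a-1)+\kappa'b\right)}{1+\rho}.
\]
\end{claim}
\begin{proof}
Let $f(\alpha,\beta)\coloneqq\Phi(1,1+\alpha,\beta)/\Phi(1,1,0)$, let $f_1,f_2$ be its partial derivatives at $(0,0)$, and let $\phi\coloneqq 1/(\ell-\Delta)$. With the weights $(1,1,0)$, the colors available to a vertex of $A$ have total weight at least $\ell-\Delta$, however the other vertices are colored. Hence $0\le f_1,f_2\le j\phi$.

By homogeneity, $\Psi(a,b)=y^mf(\alpha,\beta)$, where $\alpha\coloneqq a/y-1$ and $\beta\coloneqq b/y$. The chain rule gives
\begin{equation}\label{equ:kappa}
\kappa=\frac{m-\ell f_1}{q},\qquad\kappa'=\frac{m-f_1}{q}-f_2.
\end{equation}
Put $\kappa_1\coloneqq m/q$ and $\kappa_2\coloneqq(m-j\phi\ell)/q$. Since $j\phi\ell=\ell\frac{m-\Delta}{\ell-\Delta}<m$, we have $0<\kappa_2\le\kappa\le\kappa_1\le 1/2$.

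Let $w\coloneqq\alpha+\beta$. By our assumptions, either $\alpha,\beta\ge 0$, or $\beta=0$ and $-1<\alpha<0$. In both cases $\alpha f_1+\beta f_2=\lambda j\phi w$ for some $\lambda\in[0,1]$.

Each partial derivative of $f$ is a sum over $u\in A$ of normalized weights of colorings in which $u$ has a prescribed color and contributes the factor $1$. Let $s\in[0,1]$. At the other $j-1$ vertices of $A$, change the special and free weights from $(1,0)$ to $(1+s\alpha,s\beta)$, one vertex at a time. Before its change, the vertex concerned has available weight at least $1/\phi$. So each change multiplies the total by at most $1+\phi sw$ if $w\ge 0$, and by at least $1+\phi sw$ if $w<0$. In both cases
\[
\frac{\mathrm{d}}{\mathrm{d}s}f(s\alpha,s\beta)\le\lambda j\phi w\,(1+\phi sw)^{j-1},
\qquad\text{and so}\qquad
f(\alpha,\beta)\le 1-\lambda+\lambda(1+\phi w)^j.
\]
Put $\zeta\coloneqq\rho-1>-1$. Then $y=1-\zeta/q$ and $yw=\ell\zeta/q$. Therefore
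\[
\Psi(a,b)\le(1-\lambda)y^m+\lambda y^{\Delta}\Big(1+\frac{(\phi\ell-1)\zeta}{q}\Big)^j\le(1-\lambda)e^{-\kappa_1\zeta}+\lambda e^{-\kappa_2\zeta}.
\]
As $0<\kappa_i\le 1/2$, we have
\[
e^{-\kappa_i\zeta}\le 1-\frac{\kappa_i\zeta}{1+\kappa_i\zeta}\le 1-\frac{\kappa_i\zeta}{1+\zeta/2}=1-\frac{2\kappa_i\zeta}{1+\rho}.
\]
The claim follows, because~\eqref{equ:kappa} gives
\[
\big((1-\lambda)\kappa_1+\lambda\kappa_2\big)\zeta=\frac{m\zeta}{q}-(a-y)f_1-bf_2=\kappa(a-1)+\kappa'b.\qedhere
\]
\end{proof}

Let $c\coloneqq\min\{\kappa,c_0\}/(4\ell)$. The right side of~\eqref{equ:tangent} exceeds $1/4$, so we may assume that $\Psi(a,b)>1/4$. Then $y>0$, since $y^\Delta$ divides $\Phi$.

If $a<1$ and $b>0$, move $(a,b)$ with velocity $(1,-2)$ until $a=1$ or $b=0$. During this motion $z$ is constant and $\rho$ decreases at rate $1$. By Claim~\ref{CLM:move}, $\Psi$ increases at rate at least $c_0/4\ge c$, so $\Psi+c\rho$ does not decrease. It is therefore enough to prove~\eqref{equ:tangent} when $b=0$ or $a\ge 1$.

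In these cases $\Theta\coloneqq(z-1)(a-1)/z\ge 0$. Direct calculation gives
\[
\frac{2(z-1)}{1+\rho}=1-\frac1z+\frac{\Theta}{1+\rho},\qquad
(\rho-1)-\Big(1-\frac1z\Big)=\Theta+\frac b2+\frac{(z-1)b}{2z}\le\Theta+b.
\]
By Claims~\ref{CLM:move} and~\ref{CLM:mix},
\[
\Psi(a,b)\le 1-\frac{2\kappa(z-1)+c_0b}{1+\rho}\le 1-\kappa\Big(1-\frac1z\Big)-c(\Theta+b),
\]
and~\eqref{equ:tangent} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:weighted}~\ref{wb}]
We use induction on $v(H)$. Let $G$ be a $K_{\ell+1}$-free weighted graph. Delete the vertices of weight zero and multiply all weights by $\ell$. Below, $\mu(x)$, $\rho(x)$, $a(x)$ and $b(x)$ refer to the new weights, while $t(H,G)$ and $\rho(G)$ keep their original values.

Fix $x\in V(G)$ and an independent set $S\ni x$ of weight $a(x)$. For a homomorphism from $H$ that sends $v$ to $x$, let $I$ and $J$ be the sets of vertices of $H'$ sent to $S$ and to $D(x)\setminus S$. These are disjoint subsets of $A$, and $I$ is independent. The graph $H'-I-J$ is sent to $G[N_G(x)]$, which is $K_{q+1}$-free and has weight $qy$, where $y=(\ell-\rho(x))/q$. Since $q\ge 2m$, induction bounds the total weight of the homomorphisms from $H'-I-J$ to $G[N_G(x)]$ by $y^{m-|I|-|J|}P(H'-I-J,q)$. Summing over $I$, $J$ and $x$ gives
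\[
\ell^{v(H)}t(H,G)\le\frac{P(H,\ell)}{\ell}\sum_x\mu(x)\Psi(a(x),b(x)).
\]
By Lemma~\ref{LEM:Faj}, $\sum_x\mu(x)(1-1/z(x))\ge 0$. So Lemma~\ref{LEM:tangent} yields
\[
\frac{t(H,G)}{\tau_\ell(H)}\le 1-\frac{c}{\ell}\sum_x\mu(x)(\rho(x)-1)=1-c\ell\left(\rho(G)-1/\ell\right).\qedhere
\]
\end{proof}

\section{Proofs for Theorems~\ref{THM:partite} and~\ref{THM:weighted}~\ref{wc}}\label{SEC:partite}
Let $h\coloneqq v(H)$ and $m\coloneqq h-1$. In a uniformly random proper $\ell$-coloring of $H$, let $N_v$ be the number of vertices other than $v$ that have the same color as $v$.

\begin{lemma}\label{LEM:moments}
If $\ell\ge m$ and $P(H,\ell)>0$, then $\E\binom{N_v}{k}\le\binom{m}{k}\ell^{-k}$ for all $k\ge 0$. The inequality is strict for $k=1$ if $\ell>m$ and $v$ is not isolated.
\end{lemma}
\begin{proof}
Let $T\ni v$ be a set of $k+1$ vertices, and condition on all of them having color $1$, assuming that this is possible. We obtain a uniform proper coloring of $H-T$, conditioned on no neighbor of $T$ having color $1$. Without the last condition, the number of vertices of color $1$ in $H-T$ has mean $(m-k)/\ell\le 1$, by symmetry of the colors. The condition discards only outcomes in which this number is at least $1$, so it cannot increase the mean. Summing over $T$ gives
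\[
(k+1)\,\E\binom{N_v}{k+1}\le\frac{m-k}{\ell}\,\E\binom{N_v}{k},
\]
and the bound follows. If $k=0$, $\ell>m$ and $v$ is not isolated, then the mean is below $1$ and some outcome is discarded. So the mean strictly decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:partite}]
Rescale so that $\sum_ip_i=\ell$. We prove $X_H(p)\le P(H,\ell)$ by induction on $h$. This is trivial if $h\le 1$, $\ell=1$ or $P(H,\ell)=0$. Otherwise, let $p$ be a maximizer with largest coordinate $p_1$, and put $y\coloneqq(\ell-p_1)/(\ell-1)$. Then $y\le 1\le p_1$. The Lagrange condition and Euler's identity give $\frac h\ell X_H(p)=\partial_1X_H(p)$. Let $I$ run over the subsets of $V(H)\setminus\{v\}$ for which $I\cup\{v\}$ is independent. By induction,
\begin{align*}
\frac h\ell X_H(p)&=\sum_v\sum_Ip_1^{|I|}X_{H-v-I}(p_2,\dots,p_\ell)\\
&\le\sum_v\sum_Ip_1^{|I|}y^{m-|I|}P(H-v-I,\ell-1)=\frac{P(H,\ell)}{\ell}\sum_v\E\big[p_1^{N_v}y^{m-N_v}\big].
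\end{align*}
By Lemma~\ref{LEM:moments},
\begin{equation}\label{equ:binomial}
\E\big[p_1^{N_v}y^{m-N_v}\big]=\sum_{k=0}^m\E\binom{N_v}{k}(p_1-y)^ky^{m-k}\le\Big(y+\frac{p_1-y}{\ell}\Big)^m=1.
\end{equation}
This proves the first assertion.

Now let $H$ be non-empty and $\ell\ge h$. Then $y>0$, as $X_H(p)>0$. If $p_1>1$, then~\eqref{equ:binomial} is strict for a non-isolated vertex $v$, which contradicts the maximality of $p$. So $(1,\dots,1)$ is the only maximizer. At this point, Lemma~\ref{LEM:moments} and Euler's identity give
\[
\partial_1^2X_H=\frac{P(H,\ell)}{\ell}\sum_v\E N_v<\frac{hm}{\ell^2}P(H,\ell),\qquad
\partial_1^2X_H+(\ell-1)\partial_1\partial_2X_H=\frac{hm}{\ell}P(H,\ell).
\]
Hence $\partial_1^2X_H<\partial_1\partial_2X_H$. By symmetry, the Hessian is negative definite on the vectors with coordinate sum zero. Taylor's theorem and compactness now give~\eqref{equ:partite}.
\end{proof}

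\begin{proof}[Proof of Theorem~\ref{THM:weighted}~\ref{wc}]
We use Zykov symmetrization, following Gy\H{o}ri--Pach--Simonovits~\cite{GPS91}. Let $x$ and $x'$ be distinct non-adjacent vertices of $G$, and vary their weights while keeping $\mu(x)+\mu(x')$ fixed. Then $\rho(G)$ is affine in $\mu(x)$. A homomorphism sends vertices from at most one part $U$ of $H$ to $\{x,x'\}$. So, up to an additive constant, $t(H,G)$ is a nonnegative combination of terms $\mu(S)^{|U|}$, where $S$ is the common neighborhood of an image of $H-U$ in $G-x-x'$. Thus $t(H,G)$ is convex in $\mu(x)$.

We can therefore move all the weight of one of $x,x'$ to the other without decreasing $t(H,G)+\eta\rho(G)$. Repeating this, we reach a measure supported on a clique. For such a measure,~\eqref{equ:good} is exactly~\eqref{equ:partite}.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
By Theorem~\ref{THM:weighted}, the graph $\partial Q$ is strongly $\ell$-good. We pass to shadows as Chen--Liu~\cite{CL24} do, and then use a standard stability argument. We need two classical facts.
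\begin{itemize}
\item Every $F$-free graph on $n$ vertices can be made $K_{\chi(F)}$-free by deleting $o(n^2)$ edges~\cite{EFR86}.
\item A $K_{\ell+1}$-free graph on $n$ vertices with $(1-1/\ell-o(1))n^2/2$ edges differs from a copy of $T^2(n,\ell)$ in $o(n^2)$ pairs~\cite{Sim68}.
\end{itemize}
Put $h\coloneqq v(Q)$ and $\tau\coloneqq\tau_\ell(\partial Q)>0$. The copies of $Q$ in a complete $\ell$-partite $r$-graph are exactly the copies of $\partial Q$ in the complete $\ell$-partite graph with the same parts. In particular, every vertex of $T^r(n,\ell)$ has $Q$-degree $(h\tau+o(1))n^{h-1}$. Also, $\ell$-partite $r$-graphs are $H_F^r$-free.

\begin{lemma}\label{LEM:balance}
For large $n$, the $r$-graph $T^r(n,\ell)$ is the only maximizer of $\inj(Q,\cdot)$ among $\ell$-partite $r$-graphs on $n$ vertices.
\end{lemma}
\begin{proof}
The number of copies of $Q$ in the complete $\ell$-partite $r$-graph with part sizes $n_1,\dots,n_\ell$ is a symmetric polynomial $g$ with leading form $X_{\partial Q}$. Inequality~\eqref{equ:partite} holds for $\partial Q$, being a special case of~\eqref{equ:good}. It shows that a maximizer of $g$ has $n_i=(1/\ell+o(1))n$ for all $i$. It also shows that $(\partial_1-\partial_2)^2X_{\partial Q}\le-4\eta$ at the uniform probability vector. Hence $s\mapsto g(s,n_1+n_2-s,n_3,\dots,n_\ell)$ is strictly concave between $n_1$ and $n_2$, and it takes equal values at these two points. This forces $|n_1-n_2|\le 1$, and the same holds for all other pairs. Finally, every edge of $T^r(n,\ell)$ lies in a copy of $Q$, so no proper subgraph is a maximizer.
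\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $\mathcal{H}$ be an $H_F^r$-free $r$-graph on $n$ vertices. For $r\ge 3$, let $G$ be the graph of pairs that lie in more than $v(H_F^r)n^{r-3}$ edges of $\mathcal{H}$. For $r=2$, let $G\coloneqq\mathcal{H}$. Every pair in $G$ extends to an edge of $\mathcal{H}$ that avoids any given $v(H_F^r)$ other vertices. So $G$ is $F$-free, and it has a $K_{\ell+1}$-free spanning subgraph $G'$ with $|G\setminus G'|=o(n^2)$. Only $O(n^{r-1})$ edges of $\mathcal{H}$ contain a pair outside $G$. Applying~\eqref{equ:good} to $G'$ with uniform weights, we get
\begin{equation}\label{equ:count}
\inj(Q,\mathcal{H})\le\big(\tau-\eta(\rho(G')-1/\ell)+o(1)\big)n^h.
\end{equation}
In particular, $\inj(n,Q,H_F^r)=(\tau+o(1))n^h$.

To prove~\ref{main1}, it suffices to consider a sequence of such $r$-graphs with $\delta_Q(\mathcal{H})\ge(h\tau-o(1))n^{h-1}$ and to show that they are eventually $\ell$-partite. By~\eqref{equ:count}, we have $\rho(G')=1/\ell+o(1)$. So there is a balanced partition $V_1\cup\dots\cup V_\ell$ of $V(\mathcal{H})$ for which $G$ misses only $o(n^2)$ crossing pairs. By random choice, any sets $U_i\subseteq V_i$ of size $\Omega(n)$ span a complete $\ell$-partite subgraph of $G$ with $v(F)$ vertices in each $U_i$.

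Let $e$ be a critical edge of $F$. Then $F-e$ has an $\ell$-coloring in which both ends of $e$ have the same color. This has two consequences.
\begin{enumerate}[label=(\arabic*)]
\item Every vertex $x$ has an index $i(x)$ with $|N_G(x)\cap V_{i(x)}|=o(n)$, uniformly in $x$. Otherwise, taking $U_i\coloneqq N_G(x)\cap V_i$ would give $F\subseteq G$.
\item Call $x$ \emph{$i$-typical} if $|V_k\setminus N_G(x)|\le n/(3\ell)$ for all $k\ne i$. No edge $E\in\mathcal{H}$ contains two $i$-typical vertices $x$ and $x'$. Otherwise, take $U_i\coloneqq V_i\setminus E$ and $U_k\coloneqq(V_k\cap N_G(x)\cap N_G(x'))\setminus E$ for $k\ne i$. We obtain a copy of $F-e$ in $G$ that meets $E$ only in the ends $x,x'$ of $e$. Together with $E$, it extends greedily to a copy of $H_F^r$.
\end{enumerate}
By (2), it remains to show that every vertex $x$ is $i(x)$-typical. Let $K$ be the complete $\ell$-partite graph whose parts arise from $V_1,\dots,V_\ell$ by moving $x$ to $V_{i(x)}$. All but $o(n)$ vertices are typical for their own part. So only $o(n^{h-1})$ copies of $Q$ through $x$ use one of the following: a vertex other than $x$ that is not typical for its own part, a vertex of $N_G(x)\cap V_{i(x)}$, or an edge containing a pair $xx'\notin G$. By (2), each remaining copy is a copy of $\partial Q$ in $K$ all of whose edges at $x$ belong to $G$.

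The graph $K$ has $(h\tau+o(1))n^{h-1}$ copies of $\partial Q$ through $x$. If $x$ were not $i(x)$-typical, then $\Omega(n^{h-1})$ of them would use an edge at $x$ outside $G$, since $\partial Q$ is non-empty and $\ell$-colorable. This contradicts the bound on $\delta_Q(\mathcal{H})$ and proves~\ref{main1}.

For~\ref{main2}, let $f(k)\coloneqq\inj(Q,T^r(k,\ell))$, so that $f(k)-f(k-1)=(h\tau+o(1))k^{h-1}$. Suppose that $\inj(Q,\mathcal{H})\ge f(n)$. As long as the current $r$-graph fails the degree condition in~\ref{main1}, delete a vertex of least $Q$-degree. While the current order $k$ is at least $n/2$, each deletion increases $\inj(Q,\cdot)-f(k)$ by $\Omega(n^{h-1})$. By~\eqref{equ:count}, this difference is always at most $o(n^h)$. So the process stops with $k>n/2$, at an $r$-graph that is $\ell$-partite by~\ref{main1}. By Lemma~\ref{LEM:balance}, the difference is then at most $0$. Hence no vertex was deleted, and $\mathcal{H}\cong T^r(n,\ell)$.
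\end{proof}

\section{Proof of Proposition~\ref{PROP:lower}}\label{SEC:lower}
Let $\delta\coloneqq\Delta/\ell\le 1$ and $\psi(s)\coloneqq s\ln s-s+1\ge 0$. We first note that
\begin{equation}\label{equ:entropy}
\psi(s)+\psi(t)+\delta(s-1)(t-1)\ge 0\qquad\text{for all }s,t\ge 0.
\end{equation}
Indeed, we may assume that $s\ge 1$ and $t=1-u$ with $u\in[0,1]$. Then $\psi(s)\ge u(s-1)-(e^u-1-u)$ by convexity, and $\psi(1-u)=\sum_{k\ge 2}\frac{u^k}{k(k-1)}\ge e^u-1-u$.

\begin{proof}[Proof of Proposition~\ref{PROP:lower}]
Let $N$ be large in terms of $\Delta$. Let $H$ be the union of $\Delta$ independent uniformly random perfect matchings between two $N$-sets $A$ and $B$. Consider the maps $A\cup B\to[\ell]$ in which each color $i$ has frequency $s_i/\ell$ on $A$ and $t_i/\ell$ on $B$. By the entropy bound for multinomial coefficients, they form a proportion at most $\exp(-\frac N\ell\sum_i(\psi(s_i)+\psi(t_i)))$ of all maps.

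Draw $N$ independent pairs of colors from the product of these two distributions. With probability at least $(N+1)^{-2\ell}$ they have exactly the prescribed frequencies, and conditionally on this they are distributed as the color pairs of a random perfect matching. So one matching has no monochromatic edge with probability at most $(N+1)^{2\ell}\exp(-N\sum_is_it_i/\ell^2)$. There are at most $(N+1)^{2\ell}$ choices of frequencies, and $\sum_is_it_i=\ell+\sum_i(s_i-1)(t_i-1)$. Now~\eqref{equ:entropy} gives $\E\,\tau_\ell(H)\le N^{O_\Delta(1)}e^{-\delta N}$. Fix $H$ with $\tau_\ell(H)$ at most this bound.

Next let $p\coloneqq(\gamma,\frac{1-\gamma}{\ell-1},\dots,\frac{1-\gamma}{\ell-1})$, where $\gamma>0$ is small in terms of $c$. Color $B$ uniformly at random with the last $\ell-1$ colors. For $u\in A$, let $M_u$ be the proportion of these colors that are missing from $N_H(u)$. Then
\[
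X_H(p)\ge(1-\gamma)^N\,\E\prod_{u\in A}\big(\gamma+(1-\gamma)M_u\big).
\]
We have $\E M_u\ge(1-\frac{1}{\ell-1})^\Delta$ and $\mathrm{Var}\,M_u\le\frac{1}{\ell-1}$. So $M_u\ge e^{-1/c}-o(1)$ with probability $1-o(1)$ as $\Delta\to\infty$, uniformly in $N$ and $u$. Jensen's inequality for the logarithm gives
\[
X_H(p)^{1/N}\ge(1-\gamma)\big(\gamma+(1-\gamma)e^{-1/c}\big)-o(1).
\]
At $\gamma=0$ the main term equals $e^{-1/c}$ and has derivative $1-2e^{-1/c}>0$. Since $\delta\to 1/c$, we obtain $X_H(p)>\tau_\ell(H)$ for large $\Delta$ and $N$. Thus large complete $\ell$-partite graphs with part proportions $p$ contain more copies of $H$ than the Tur\'{a}n graph.
\end{proof}

\section{Concluding remarks}
We have not proved the conjecture of Lidick\'{y}--Murphy in full. The cases not covered here have $v(H)+1\le\ell\le 2v(H)-2$ and $\Delta(H)>\ell/7$. By Theorem~\ref{THM:partite} and the proof of Lemma~\ref{LEM:balance}, it would be enough to show that some extremal graph is complete multipartite in this range.

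Let $C^*$ be the infimum of the constants $C$ such that every non-empty graph $H$ is $K_{\ell+1}$-Tur\'{a}n-good whenever $\ell\ge C\Delta(H)$. We have shown that $1/\ln 2\le C^*\le 7$, and we do not know its value.

Taking $p=(\frac{1}{\ell-1},\dots,\frac{1}{\ell-1},0)$ in Theorems~\ref{THM:weighted}~\ref{wa} and~\ref{THM:partite} gives $\tau_{\ell-1}(H)\le\tau_\ell(H)$ for all integers $\ell\ge 2$ with $\ell\ge\min\{7\Delta(H),v(H)-1\}$. The case $\ell=v(H)$ is the shameful conjecture of Bartels--Welsh, first proved by Dong~\cite{Dong00}. A bound linear in $\Delta(H)$ was conjectured by Fadnavis~\cite{Fad15} and first proved by Zhao--Kang--Wang~\cite{ZKW26}, for real arguments and with an unspecified constant.

\end{document}
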